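# Multilevel Monte Carlo for Lévy-driven SDEs at the optimal rate, for every Blumenthal–Getoor index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ solve an SDE with Lipschitz coefficient driven by a square-integrable Lévy process. Let $f$ be a path functional that is Lipschitz for the supremum norm. Dereich (2011) computes $\mathbb E f(Y)$ at cost $\tau$ with an error exponent that falls from $1/2$ to $1/6$ as the Blumenthal–Getoor index $\beta$ grows from 1 to 2. Under the same hypotheses and in the same model of computation, we obtain the error $O(\tau^{-1/2}(\log\tau)^{3/2})$ for $\beta<2$, and $O(\tau^{-1/2}(\log\tau)^{7/2})$ for $\beta=2$. We also remove his ellipticity hypothesis, at the price of further logarithms. The exponent $1/2$ is optimal.

## 1. Introduction

### The problem

Let $X_t=\Sigma W_t+L_t+bt$ be a Lévy process in $\mathbb R^d$. Here $W$ is a Brownian motion and $L$ is the martingale of compensated jumps, with Lévy measure $\nu$. Let
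$$Y_t=y_0+\int_0^t a(Y_{u-})\,dX_u,\qquad 0\le t\le 1 .$$
For some $K\ge1$, we assume that $a$ is $K$-Lipschitz, that $|a(y_0)|,|\Sigma|,|b|\le K$, and that $\int|x|^2\nu(dx)\le K^2$. Write $B(h)=\{|x|<h\}$ and
$$\bar\nu(h)=\nu(B(h)^c),\qquad Q(A)=\int_A xx^{\top}\nu(dx),$$
$$F(h)=\operatorname{tr}Q(B(h)),\qquad g(h)=\int\Big(\frac{|x|^2}{h^2}\wedge1\Big)\nu(dx).$$
The Blumenthal–Getoor index is $\beta=\inf\{q>0:\int_{B(1)}|x|^q\nu(dx)<\infty\}$.

Let $\mathrm{Lip}(1)$ be the class of measurable functionals on Skorokhod space that are 1-Lipschitz for the supremum norm $\|\cdot\|$. The error of a randomized algorithm $\widehat S$ is
$$e(\widehat S)=\sup_{f\in \mathrm{Lip}(1)}\big(\mathbb E|\widehat S(f)-\mathbb Ef(Y)|^2\big)^{1/2}.$$

We use the real-number model of [6], in which cost means expected running time.

- Elementary operations, uniform or Gaussian random numbers, and evaluations of $a$ have unit cost.
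- A sample from $\nu|_{B(h)^c}/\bar\nu(h)$ has unit cost.
- Evaluating $f$ at a step function costs its number of breakpoints plus one.

As in [6], deterministic parameters such as jump intensities, compensators and small-jump covariances are supplied to the algorithm. **No sampler for the increments of $X$ is available.**

Dereich also imposes the following uniform ellipticity condition.

**(UE)** There are $\mathfrak h\in(0,1]$, $\vartheta\ge1$ and a subspace $\mathcal H$ such that, for $h\le\mathfrak h$, the measure $\nu|_{B(h)}$ is supported on $\mathcal H$, and $y^\top Q(B(h))y\le\vartheta\, y'^\top Q(B(h))y'$ for all unit vectors $y,y'\in\mathcal H$.

### Previous results

Say that a method has exponent $\gamma$ if its error at cost $\tau$ is at most $\tau^{-\gamma+o(1)}$.

Dereich and Heidenreich [7] obtain exponent $1/2$ for $\beta\le1$, and $1/\beta-1/2$ for $\beta>1$. Under (UE) and for $\beta\ge1$, Dereich [6, Theorem 1.1 and Corollary 1.2] obtains
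$$\frac{4-\beta}{6\beta}\quad\text{if }\Sigma=0\text{ or }\beta\ge\tfrac43,\qquad\qquad \frac{\beta}{6\beta-4}\quad\text{otherwise}.$$
To my knowledge, these are still the best exponents for the general problem. Later improvements concern special cases.

- For scalar $Y=X$, Fomichov, González Cázares and Ivanovs [10] improve on [6] with an implementable coupling. For stable-like $\nu$ and cutoff $h$, their bound gives level variance about $h^{2-\beta/2}$ at cost at least $h^{-\beta}$. This allows exponent $1/2$ only for $\beta\le4/3$.
- For Lipschitz functions of $(X_1,\sup_{t\le1}X_t)$ and $\beta>1$, González Cázares and Mijatović [12] obtain $1/(2\beta)$ if $\Sigma=0$, and $(3-\beta)/4$ otherwise.
- Exponent $1/2$ is known for particular functionals when increments can be sampled [8, 13]. The weak multilevel schemes of [3, 15] do not attain it for general Lévy measures of large index.

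### The new result

**Theorem 1.** *For every sufficiently large $\tau$, the following hold with constants independent of $\tau$.*

**(a)** *Under (UE), there is an algorithm of cost at most $\tau$ with*
$$e(\widehat S)\le C\,\frac{(\log\tau)^{3/2}}{\sqrt\tau}\Big(1+\sum_{0\le k\le\log_2\tau}(k+1)2^{-k}\sqrt{g(2^{-k})}\Big).$$
*In particular, $e(\widehat S)\le C\tau^{-1/2}(\log\tau)^{3/2}$ if $\beta<2$, and $e(\widehat S)\le C\tau^{-1/2}(\log\tau)^{7/2}$ always.*

**(b)** *Without (UE), there is an algorithm of cost at most $\tau$ with $e(\widehat S)\le C\tau^{-1/2}(\log\tau)^{9}$.*

**(c)** *If $Y$ has a jump with positive probability, every algorithm that uses at most $\tau$ evaluations of $f$ on average has $e(\widehat S)\ge c\,\tau^{-1/2}$, where $c>0$.*

The special cases in (a) follow from $g(h)\le K^2h^{-2}$ and from $g(h)\le C_qh^{-q}$ for $\beta<q<2$ and $h\le1$.

Thus the optimal exponent is $1/2$ for every index and in every dimension. This is a polynomial improvement on [6] for all $\beta>1$. The optimal power of the logarithm is not determined here, and the constants are not optimized.

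In (a), the supplied parameters are of the same kind as in [6]: they are $\bar\nu(h)$, $\int_{|x|\ge h}x\,\nu(dx)$ and $Q(B(h))$ at $O(\log\tau)$ radii. In (b), we also need $O(\log^2\tau)$ sets cut out by ellipsoids, with their masses and first two moments. In both cases, jumps are sampled only from complements of balls.

### Method and credits

We do not couple the small jumps with a Brownian motion. Instead we observe their *positions* on a grid through artificial Gaussian noise.

1. The whole noisy sequence can be sampled cheaply, with negligible error in total variation (Section 2).
2. A fine noisy sequence can be converted into a coarse one (Section 3).
3. An Euler scheme with a lagged coefficient tolerates the noise (Section 4).

The multilevel method is due to Heinrich [14] and Giles [11]; see also [5]. Gaussian approximation of small jumps comes from [1], and perturbed Gaussians are used in [16], following Davie. A separate time grid for small jumps appears in the analysis of [6]. We also use a randomized exponential series in the spirit of [4], Lindeberg's replacement method, outlier removal as in [9], and Bakhvalov's lower bound argument [2].

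Throughout, *dyadic* means an integer power of 2. Constants $C$ may depend on the SDE, but not on $f$ or on any discretization parameter.

## 2. Sampling a noisy random walk

Fix an integer $p\ge\max(d,8)$ and put $R=4\sqrt p$. On $\mathbb C^d$, the product $z\cdot z'$ is bilinear and $|z|$ is the Hermitian norm.

Let $\xi$ be a centred random vector with covariance $I$ such that
$$\mathbb Ee^{z\cdot\xi}=\exp\big(z\cdot z/2+\kappa(z)\big)$$
for an entire function $\kappa$. Call $\xi$ *admissible with cost $c\ge1$* if, for every $|z|\le2R$, one can generate at expected cost at most $c$ a complex random variable $\hat\kappa(z)$, and
$$|\kappa(z)|\le\tfrac12,\qquad|\hat\kappa(z)|\le\tfrac12,\qquad|\mathbb E\hat\kappa(z)-\kappa(z)|\le2^{-p}.\tag{1}$$

**Lemma 2.** *If $\xi$ is admissible with cost $c$, one can generate at expected cost $Cc$ a vector $G^*$ with the following property. Let $G''\sim N(0,I/2)$ and $D\sim N(0,I/3)$ be independent of each other and of $\xi,G^*$. Then $\tilde\xi=G^*+G''$ satisfies*
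$$d_{TV}(\xi+D,\tilde\xi+D)\le C2^{-p/(d+2)}.$$

*Proof.* Repeat the following trial until it accepts.

1. Draw independent $G,G'\sim N(0,I/2)$ and put $V=2(G+iG')$. Reject if $|V|>R$.
2. Draw $j\ge1$ with probability $2^{-j}$, and draw independent copies $\hat\kappa_1,\dots,\hat\kappa_j$ of $\hat\kappa(V)$. Put $\widehat M=1+2^j\hat\kappa_1\cdots\hat\kappa_j/j!$.
3. With probability $\frac12\operatorname{Re}\widehat M$, accept and return $G^*=G$.

Step 3 is legitimate because $|\widehat M-1|\le1$. Given $V$, the acceptance probability is $w(V)/2$, where
$$w(z)=1_{\{|z|\le R\}}\operatorname{Re}\exp(\mathbb E\hat\kappa(z))\in[0,2].$$

Let $M=e^\kappa$, and let $M_p$ be its Taylor polynomial of degree $p$, which has real coefficients. We have $|M-1|\le1$ on $|z|\le2R$. By Cauchy's estimate on complex lines, the homogeneous part of $M$ of degree $j\ge1$ is bounded by $(|z|/2R)^j$. Hence, for $|z|\le R$,
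$$|M(z)-M_p(z)|\le2^{-p},\qquad |w(z)-\operatorname{Re}M_p(z)|\le3\cdot2^{-p}.$$

The variable $|V|^2/4$ has the Gamma$(d,1)$ law. So $\mathbb E|V|^{2j}\le(8p)^j=(R^2/2)^j$ for $j\le p$. It follows that
$$\mathbb P(|V|>R)\le2^{-p},\qquad \|M_p(V)\|_{L^2}\le1+\sum_{j\ge1}8^{-j/2}\le2.$$
Applying Cauchy–Schwarz on $\{|V|>R\}$ gives
$$\mathbb E|w(V)-\operatorname{Re}M_p(V)|\le5\cdot2^{-p/2}.$$

For $\theta\in\mathbb R^d$ and $u\in\mathbb C^d$, a Gaussian computation gives
$$\mathbb Ee^{i\theta\cdot G+u\cdot V}=e^{-|\theta|^2/4}e^{u\cdot i\theta}.$$
Differentiating at $u=0$ shows that $\mathbb E[e^{i\theta\cdot G}M_p(V)]=e^{-|\theta|^2/4}M_p(i\theta)$. Since $(G,\overline V)$ and $(G,V)$ have the same law, we may replace $M_p(V)$ by its real part. Therefore
$$\big|\mathbb E[e^{i\theta\cdot G}w(V)]-e^{-|\theta|^2/4}M(i\theta)\big|\le6\cdot2^{-p/2},\qquad|\theta|\le R.\tag{2}$$

At $\theta=0$ this gives $|\mathbb Ew(V)-1|\le6\cdot2^{-p/2}<1/2$. So each trial accepts with probability at least $1/4$, which proves the cost bound. Also $\mathbb E|G^*|^2\le C$.

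The characteristic function of $G^*$ is $\mathbb E[e^{i\theta\cdot G}w(V)]/\mathbb Ew(V)$. By (2), the characteristic functions of $\xi$ and $\tilde\xi$ differ by at most $12\cdot2^{-p/2}$ on $|\theta|\le R$. By Fourier inversion, the densities of $\xi+D$ and $\tilde\xi+D$ differ everywhere by at most
$$\int e^{-|\theta|^2/6}\big(12\cdot2^{-p/2}+2\cdot1_{\{|\theta|>R\}}\big)\,d\theta\le C2^{-p/2}.$$
Integrate over $B(t)$ and use Chebyshev's inequality outside it. The total variation distance is at most $C(t^d2^{-p/2}+t^{-2})$. Take $t=2^{p/(2d+4)}$. ∎

Lemma 2 needs an added noise $D$. Adding it to every increment would destroy the path. The next lemma shows that noise added to the positions, which does not accumulate, is enough.

**Lemma 3.** *Let $\xi_j$ and $\tilde\xi_j$ be independent copies of the vectors in Lemma 2. Let $Z_0,Z_1,\dots$ be independent $N(0,I)$ vectors, independent of these. Then the laws of*
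$$\Big(\sum_{i\le j}\xi_i+Z_j-Z_0\Big)_{1\le j\le n}\quad\text{and}\quad\Big(\sum_{i\le j}\tilde\xi_i+Z_j-Z_0\Big)_{1\le j\le n}$$
*are at total variation distance at most $Cn2^{-p/(d+2)}$.*

*Proof.* Replace $\xi_i$ by $\tilde\xi_i$ in the order $i=1,\dots,n$. At step $i\ge2$, the preceding increment is already $G^*_{i-1}+G''_{i-1}$. Put
$$T=G''_{i-1}+Z_{i-1},\qquad D=G''_{i-1}-T/3.$$
These Gaussian vectors are uncorrelated, hence independent, and $D\sim N(0,I/3)$.

The entries with index $j<i$ depend on $(G''_{i-1},Z_{i-1})$ only through $T$. The entries with index $j\ge i$ depend on $D$ and on the $i$th increment only through their sum. So the sequences before and after step $i$ are the same function of $\xi_i+D$, respectively $\tilde\xi_i+D$, and of variables independent of these sums. By Lemma 2, their distance is at most $C2^{-p/(d+2)}$.

For $i=1$, write $-Z_0$ as a sum of independent $N(0,I/3)$ and $N(0,2I/3)$ vectors, and argue in the same way. Summing over $i$ proves the lemma. ∎

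## 3. Splittings and records

Let $m$ be a large integer, the finest level, and set $p=7(d+2)m$. A *splitting* consists of an integer $1\le\ell\le Cm^2$ and, for each $0\le k\le m$:

- a radius $h_k>0$;
- a partition of $B(h_k)$ into Borel sets $A_{k,1},\dots,A_{k,\ell}$, which may be empty;
- dyadic time steps $\delta_{k,1},\dots,\delta_{k,\ell}\le2$.

For Theorem 1(a), only $\ell=1$ is needed. Put
$$s_k=2^{-k}\ell^{-2},\qquad\Gamma_{k,l}=\delta_{k,l}\big(Q(A_{k,l})+s_k^2I\big).$$
Let $U^{k,l}$ be the martingale of compensated jumps of $X$ in $A_{k,l}$, plus $s_kB^l$. Here the $B^l$ are auxiliary independent standard Brownian motions. An increment of $U^{k,l}$ over time $\delta_{k,l}$ has covariance $\Gamma_{k,l}$. We require three conditions.

- **(S1)** The sets $A_{k,l}$ and the steps $\delta_{k,l}$ are nonincreasing in $k$.
- **(S2)** $h_k\le s_k/\sqrt p$, $\ \delta_{k,l}\ge s_k^2/C$, and $\operatorname{tr}\Gamma_{k,l}\le Cs_k^2$.
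- **(S3)** If $\delta_{k,l}\le1$, then $\Gamma_{k,l}^{-1/2}U^{k,l}_{\delta_{k,l}}$ is admissible with some cost $c_{k,l}$.

Dropping indices, the function $\kappa$ in (S3) is
$$\kappa(z)=\delta\int_A r(z\cdot\Gamma^{-1/2}x)\,\nu(dx),\qquad r(u)=e^u-1-u-\frac{u^2}2.\tag{3}$$
Note that $|r(u)|\le|u|^3$ for $|u|\le1$.

Let $\varepsilon_k$ be the largest dyadic number not exceeding any of $s_k^2$, $1/\bar\nu(h_k)$ and $\min_l\delta_{k,l}$. It is nonincreasing in $k$. A *level-$k$ record* consists of the following data on $[0,1]$:

- the jumps of $X$ of norm at least $h_k$, with their times;
- the values of $W$ at multiples of $\varepsilon_k$;
- for each $l$, at multiples $t$ of $\delta_{k,l}$, the observations
$$O^{k,l}_t=U^{k,l}_t+\zeta^l_t-\zeta^l_0 .$$

The noises $\zeta^l_t\sim N(0,\Gamma_{k,l})$ are independent of each other and of everything else.

**Approximate sampling.** The $\ell$ observation sequences, the large jumps and $W$ are mutually independent. The large jumps and $W$ can be sampled exactly. Each observation sequence is $\Gamma_{k,l}^{1/2}$ times a sequence as in Lemma 3. So a record can be sampled up to total variation distance
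$$C2^{-7m}\sum_l\lfloor1/\delta_{k,l}\rfloor.\tag{4}$$

**Coarsening.** A level-$k$ record yields a level-$(k-1)$ record of the same $X$. Restrict the large jumps and the Brownian values. Put $E_l=A_{k-1,l}\setminus A_{k,l}$. By (S1), $E_l$ is disjoint from $B(h_k)$, so the jumps in $E_l$ are known. At multiples $t$ of $\delta_{k-1,l}$, set
$$\begin{aligned}O^{k-1,l}_t=O^{k,l}_t&+\sum_{u\le t}\Delta X_u1_{E_l}(\Delta X_u)-t\int_{E_l}x\,\nu(dx)\\&+(s_{k-1}^2-s_k^2)^{1/2}B'_t+\zeta'_t-\zeta'_0.\end{aligned}$$
For each $l$ we use a new Brownian motion $B'$ and new independent noises $\zeta'_t\sim N(0,\Gamma_{k-1,l}-\Gamma_{k,l})$. This covariance is positive semidefinite by (S1). The result has the joint law with $X$ required of a level-$(k-1)$ record.

## 4. The lagged Euler scheme

Fix a level $k$ and drop it from the notation. Put $\underline t=\varepsilon\lfloor t/\varepsilon\rfloor$, and let $\iota(u)$ be the largest multiple of $\varepsilon$ strictly below $u$. Let $\Pi_t$ be the sum of the jumps of norm at least $h$ up to time $t$, and let $\mu=\int_{|x|\ge h}x\,\nu(dx)$. By Cauchy–Schwarz, $|\mu|^2\le K^2/\varepsilon$. Define
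$$J_t=\Sigma W_t+(b-\mu)t+\Pi_t,\qquad\bar J_t=\Sigma W_{\underline t}+(b-\mu)\underline t+\Pi_t.$$
Then $X=J+\sum_l(U^l-sB^l)$. For a matrix-valued process $H$, set
$$\mathcal I(H)_t=\int_{(0,t]}H_{\iota(u)}\,d\bar J_u+\sum_{l=1}^\ell\ \sum_{1\le j\le t/\delta_l}H_{(j-2)^+\delta_l}\big(O^l_{j\delta_l}-O^l_{(j-1)\delta_l}\big).$$
The scheme is the explicit recursion
$$\widehat Y=y_0+\mathcal I(a(\widehat Y)).$$
It computes a step function from the record. The lag $j-2$ makes the coefficient independent of both noise terms in the increment it multiplies.

**Proposition 4.** *Under (S2), the level-$k$ scheme satisfies*
$$\mathbb E\|\widehat Y^k-Y\|^2\le Cv_k,\qquad v_k:=(k+1)4^{-k}.$$

*Proof.* Let $\mathcal F_t$ be generated by $X$, $W$, the $B^l$ and the noises up to time $t$. When treating one index $l$, we drop it and write
$$n=\lfloor t/\delta\rfloor,\qquad H^j=H_{j^+\delta},\qquad \zeta_j=\zeta^l_{j\delta}.$$

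*Step 1: stability.* Let $H$ be adapted, with $H_0=0$ and $\eta(t):=\sup_{u\le t}\mathbb E|H_u|^2<\infty$. We claim that
$$\mathbb E|\mathcal I(H)_t|^2\le C\int_0^t\eta(u)\,du,\qquad\mathbb E\|\mathcal I(H)\|^2\le C\ell\,\eta(1).\tag{5}$$

The integral against $\bar J$ equals
$$\int_0^{\underline t}H_{\iota(u)}(\Sigma\,dW_u+b\,du)+\int_0^tH_{\iota(u)}\,d(\Pi_u-\mu u)+H_{\underline t}\,\mu\,(t-\underline t).$$
The squared norm of the last term is at most $K^2\int_0^t|H_{\iota(u)}|^2du$. The Itô isometry and Doob's inequality then give both bounds for this part.

The contribution of the index $l$ is
$$\sum_{j=1}^nH^{j-2}(U_{j\delta}-U_{(j-1)\delta})+\sum_{j=1}^nH^{j-2}\zeta_j-\sum_{j=1}^{n-1}H^{j-1}\zeta_j.$$
Each of the three sums is a sum of martingale differences, with second moment at most $\delta^{-1}\operatorname{tr}\Gamma\int_0^t\eta$.

Sums of the same type with different $l$ are orthogonal. For the first type, this holds because the $U^l$ are orthogonal martingales. For the other two, in any cross term the later noise (either one in a tie) is centred and independent of all the other factors. Moreover,
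$$\sum_l\delta_l^{-1}\operatorname{tr}\Gamma_l\le K^2+d\ell s^2\le K^2+d.$$
This proves the first bound in (5). The second follows from Doob's inequality for each sum and Cauchy–Schwarz over $l$.

*Step 2: a maximal estimate.* Let $M$ be an $(\mathcal F_t)$-Lévy martingale, and let $\lambda\ge\log(e+1/\delta)$. Suppose that $\mathbb E|M_\delta|^2\le C\sigma^2$ and that the jumps of $M$ are bounded by $C\sigma/\sqrt\lambda$. For $0\le j\le1/\delta$, let $\alpha_j$ be $\mathcal F_{j\delta}$-measurable and put $V_j=\sup_{u\le\delta}|M_{j\delta+u}-M_{j\delta}|$. Then
$$\mathbb E\max_j\alpha_j^2V_j^2\le C\sigma^2\lambda\;\mathbb E\max_j\alpha_j^2.\tag{6}$$

Indeed, the Lévy–Khintchine formula gives $\mathbb E\exp(\pm\sqrt\lambda\,M^{(i)}_\delta/\sigma)\le e^{C\lambda}$ for each coordinate $i$. By Doob's inequality,
$$\mathbb P(V_j>u)\le2d\exp\big(C\lambda-u\sqrt\lambda/(\sigma\sqrt d)\big).$$
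For $u_0=C_1\sigma\sqrt\lambda$ with $C_1$ large, this yields $\mathbb E[V_j^2;V_j>u_0]\le C\sigma^2\lambda e^{-\lambda}$. Now use
$$\max_j\alpha_j^2V_j^2\le u_0^2\max_j\alpha_j^2+\sum_j\alpha_j^2V_j^21_{\{V_j>u_0\}}.$$
Since $V_j$ is independent of $\alpha_j$ and there are at most $e^\lambda$ terms, (6) follows.

*Step 3: consistency.* Take $H=a(Y)$. The standard $L^2$ estimates for Lipschitz SDEs give $\mathbb E\|H\|^2\le C$ and $\mathbb E|H_t-H_u|^2\le C|t-u|$. The residual
$$\mathcal R_t=\mathcal I(H)_t-\int_0^tH_{u-}\,dX_u$$
is the sum of the two terms

(i) $\displaystyle\int_0^t(H_{\iota(u)}-H_{u-})\,dJ_u$,

(ii) $-H_{\underline t}\big(\Sigma(W_t-W_{\underline t})+(b-\mu)(t-\underline t)\big)$,

and, for each $l$, the three terms

(iii) $\displaystyle s\int_0^tH_{u-}\,dB_u+\int_0^t\big(H^{\lceil u/\delta\rceil-2}-H_{u-}\big)\,dU_u$,

(iv) $-H^{n-1}(U_t-U_{n\delta})$,

(v) $\displaystyle\sum_{j=1}^n(H^{j-2}-H^{j-1})\zeta_j+H^{n-1}\zeta_n-H_0\zeta_0$.

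Term (v) is the noise contribution after summation by parts. We bound the expected squared supremum of each term.

- For (i), Doob's inequality gives $C\varepsilon\le Cs^2$, since $J_t-bt$ is a martingale with variance rate at most $2K^2$.
- For (ii), apply (6) to $\Sigma W$ with step $\varepsilon$ and $\sigma^2=\varepsilon$, and use $|b-\mu|^2\varepsilon^2\le C\varepsilon$. This gives $C\varepsilon\log(e+1/\varepsilon)\le Cs^2\log(e/s)$.
- For (iii), Doob's inequality gives $C(s^2+\operatorname{tr}\Gamma)\le Cs^2$.
- For (iv), apply (6) with $\sigma=s$ and $\lambda=C\log(e/s)$. Its hypotheses follow from (S2), because $\lambda\le Cp$. This gives $Cs^2\log(e/s)$.
- In (v), $H$ is independent of the noises. The sum is a martingale and contributes $C\operatorname{tr}\Gamma$. The boundary terms contribute $C\,\mathbb E\max_j|\zeta_j|^2\le Cs^2\log(e/s)$.

Thus $\mathbb E\|\mathcal R\|^2\le C\ell^2s^2\log(e/s)$.

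*Step 4: conclusion.* Induction over the grid shows that $\sup_t\mathbb E|\widehat Y_t|^2<\infty$, because each increment is independent of its coefficient. We have
$$\widehat Y-Y=\mathcal I\big(a(\widehat Y)-a(Y)\big)+\mathcal R.$$
The first bound in (5) and Gronwall's lemma give $\sup_t\mathbb E|\widehat Y_t-Y_t|^2\le C\,\mathbb E\|\mathcal R\|^2$. The second bound in (5) then gives
$$\mathbb E\|\widehat Y-Y\|^2\le C\ell^3s^2\log(e/s).$$
Since $s=2^{-k}\ell^{-2}$, this is at most $C(k+1)4^{-k}$. ∎

## 5. The multilevel estimator

Suppose that locating a point in one of the partitions costs at most $c'\ge1$. Choose numbers
$$w_k\ge s_k^{-2}+c'\,\bar\nu(h_k)+\sum_{l:\ \delta_{k,l}\le1}\frac{c_{k,l}}{\delta_{k,l}},\tag{7}$$
and put $T=\sum_{k=0}^m\sqrt{v_kw_k}$.

Approximately sampling a level-$k$ record, coarsening it, running both schemes and evaluating $f$ on them has expected cost at most $Cw_k$. Here we use $1/\varepsilon_k\le C(s_k^{-2}+\bar\nu(h_k))$ and $\ell\le s_k^{-2}$. The grids are nested and the jump times can be generated in increasing order, so no sorting is needed.

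**Proposition 5.** *Suppose that (S1)–(S3) hold and $T^2\le C2^m$. For large $m$, there is an algorithm with $e(\widehat S)^2\le Cv_m$ and cost at most $CT^2/v_m$.*

*Proof.* First consider exact records. Put
$$\Delta_0=f(\widehat Y^0),\qquad\Delta_k=f(\widehat Y^k)-f(\widehat Y^{k-1})\quad(k\ge1),$$
where $\widehat Y^{k-1}$ is computed from the coarsened record. By Proposition 4, $\operatorname{Var}\Delta_k\le Cv_k$. The expectations telescope to $\mathbb Ef(\widehat Y^m)$, which is within $C\sqrt{v_m}$ of $\mathbb Ef(Y)$.

For each $k$, average
$$n_k=\big\lceil v_m^{-1}T\sqrt{v_k/w_k}\,\big\rceil$$
copies of $\Delta_k$, with all copies independent, and add the averages. Since $\sum_kv_k/n_k\le v_m$, the mean squared error is at most $Cv_m$. Since $v_k\ge v_m$,
$$\sum_kn_kw_k\le T^2/v_m+\sum_kw_k\le2T^2/v_m\le C8^m.\tag{8}$$

Project the result onto $[f(y_0)-2^m,f(y_0)+2^m]$, where $y_0$ denotes the constant path. For large $m$ we have $\mathbb E\|Y-y_0\|\le2^m$. So this interval contains $\mathbb Ef(Y)$, and the projection does not increase the error.

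The algorithm $\widehat S$ is this procedure run on approximately sampled records. Its cost is bounded by a constant times (8). By (4), (7) and (8), the law of its output is within total variation distance $C8^m2^{-7m}=C2^{-4m}$ of the law obtained from exact records. The squared error never exceeds $4\cdot4^m$. Hence the mean squared error increases by at most $C4^{-m}\le Cv_m$. ∎

We apply Proposition 5 in the following form. Suppose that for every large $m$ there is a splitting with $T\le CT_m$, where $T_m\ge1$ is nondecreasing, grows at most polynomially, and satisfies $T_{m+1}\le CT_m$. Choose the largest $m$ for which the cost bound $CT_m^2/v_m$ is at most $\tau$. Then $m\le\log_2\tau$. Since $v_m\le4v_{m+1}$, maximality gives
$$e(\widehat S)\le C\,T_m\,\tau^{-1/2}.\tag{9}$$

## 6. Proof of Theorem 1(a)

Take $\ell=1$, so that $s_k=2^{-k}$ and $A_k=B(h_k)$. Put $\Theta=4R\sqrt{\vartheta d}$, and let $N$ be the smallest power of 4 with $N\ge4\Theta^6$. Then $p\le N\le Cm^3$.

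Let $\delta_k$ be the largest dyadic number not exceeding $1/(1+g(s_k))$. Let $h_k$ be the largest dyadic $h\le s_k/\sqrt N$ satisfying
$$Nh^2\le\delta_k\big(F(h)+s_k^2\big).\tag{10}$$
Every dyadic $h\le s_k\sqrt{\delta_k/N}$ qualifies, so $h_k$ exists.

Both $s_k$ and $\delta_k$ are nonincreasing, hence so is $h_k$. This is (S1). Condition (S2) follows from $N\ge p$, $g(s)\le K^2/s^2$ and $F(s)\le s^2g(s)$. For large $m$, all $h_k$ are at most $\mathfrak h$.

**The number of large jumps.** There are at most $C(k+1)$ dyadic numbers $h$ in $(h_k,s_k/\sqrt N]$. Each violates (10), so
$$\nu(h/2\le|x|<h)\le4F(h)/h^2\le4N/\delta_k.$$
Also $\bar\nu(s_k/\sqrt N)\le Ng(s_k)\le N/\delta_k$. Therefore
$$\bar\nu(h_k)\le C(k+1)N/\delta_k.\tag{11}$$

**Admissibility.** Drop the index $k$. Put $\Phi=F(h)+s^2$ and $\rho=h/\sqrt{\delta\Phi}$. By (10), $\rho\le1/(2\Theta^3)$. By (UE), the subspace $\mathcal H$ is invariant under $\Gamma$, and the eigenvalues of $\Gamma$ on $\mathcal H$ are at least $\delta\Phi/(\vartheta d)$.

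For $j\ge1$, let
$$S_j=\{2^{-j}h\le|x|<2^{1-j}h\},\qquad q_j=\frac{h^2\nu(S_j)}{4^j\Phi}\le1.$$
For $|z|\le2R$ and $x\in S_j\cap\mathcal H$, we have $|z\cdot\Gamma^{-1/2}x|\le\Theta\rho2^{-j}\le1$. So the function
$$\psi_j(x)=8^j\rho^{-2}\,r(z\cdot\Gamma^{-1/2}x)$$
satisfies $|\psi_j(x)|\le\Theta^3\rho\le1/2$. Omitting shells of mass zero, (3) becomes
$$\kappa(z)=\sum_{j\ge1}2^{-j}q_j\int_{S_j}\psi_j(x)\,\frac{\nu(dx)}{\nu(S_j)}.$$

Generate $\hat\kappa(z)$ as follows. Draw $j\ge1$ with probability $2^{-j}$. If $j\le p$, then with probability $q_j$ draw $x$ from $\nu|_{S_j}/\nu(S_j)$ and return $\psi_j(x)$. In all other cases return 0. The last display gives all three inequalities in (1).

The point $x$ is obtained by rejection from the normalized restriction of $\nu$ to $B(2^{-j}h)^c$. Since $\bar\nu(2^{-j}h)\le4^jF(h)/h^2+\bar\nu(h)$ and $h^2/\Phi\le\delta$, the expected number of draws is at most
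$$\sum_{j\ge1}8^{-j}\,\frac{h^2\,\bar\nu(2^{-j}h)}{\Phi}\le1+\delta\bar\nu(h).$$
So (S3) holds with $c_k=C(1+\delta_k\bar\nu(h_k))$.

**Conclusion.** By (7) and (11), we may take
$$w_k=C\Big(4^k+(k+1)m^3\big(1+g(2^{-k})\big)\Big).$$
Then $T\le CT_m$, where
$$T_m=m^{3/2}\Big(1+\sum_{k=0}^m(k+1)2^{-k}\sqrt{g(2^{-k})}\Big)\le Cm^{7/2}.$$
The inequality $g(h/2)\le4g(h)$ gives $T_{m+1}\le CT_m$. Now (9) proves (a). ∎

## 7. Proof of Theorem 1(b)

We split $\nu$ into pieces on which no jump is large relative to that piece's own covariance. Put $\Lambda=2d\log(1+K^216^m)\le Cm$.

**Lemma 6.** *If $0<\nu(A)<\infty$, there is a closed centred ellipsoid $E$ such that $A'=A\cap E$ satisfies $\nu(A')\ge\nu(A)/2$ and*
$$x^\top\big(Q(A')+16^{-m}I\big)^{-1}x\le\Lambda/\nu(A')\qquad\text{for all }x\in A'.$$

*Proof.* Starting from $A_0=A$, define
$$M_i=Q(A_i)+16^{-m}I,\qquad A_{i+1}=\{x\in A:\ x^\top M_i^{-1}x\le\Lambda/\nu(A)\}.$$
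By induction, the sets $A_i$ decrease, and the matrices $M_i$ decrease in the positive semidefinite order. Applying $1-t\le-\log t$ to the eigenvalues of $M_i^{-1}M_{i+1}$, we get
$$\frac{\Lambda}{\nu(A)}\,\nu(A_i\setminus A_{i+1})\le\operatorname{tr}\big(M_i^{-1}(M_i-M_{i+1})\big)\le\log\frac{\det M_i}{\det M_{i+1}}.$$
The right sides sum to at most $d\log(1+K^216^m)=\Lambda/2$. So $A'=\bigcap_iA_i$ retains at least half the mass.

Finally, $M_i$ decreases to $M_\infty=Q(A')+16^{-m}I$. Take $E=\{x:x^\top M_\infty^{-1}x\le\Lambda/\nu(A)\}$, and use $\nu(A')\le\nu(A)$. ∎

**The partition.** For $1\le j\le2p$, consider the shell $S_j=\{2^{-j}\le|x|<2^{1-j}\}$. Apply Lemma 6 to it $5m$ times, each time to the part not yet extracted. Call the extracted sets *regular pieces*. Once no mass remains, take the further pieces to be empty.

Collect what is left of all these shells in one *remainder* $A_{\rm rem}$. For large $m$,
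$$\operatorname{tr}Q(A_{\rm rem})\le\sum_j4^{1-j}2^{-5m}\nu(S_j)\le4K^22^{-5m}\le16^{-m}.$$
Together with the *core* $B(2^{-2p})$, these sets partition $B(1)$ into $\ell=10pm+2$ pieces $A_l$. A point can be located in time $c'\le Cm$: find its shell, then test at most $5m$ ellipsoids. For large $m$, we have $s_k\ge4^{-m}$ for all $k\le m$.

Let $h_k$ be the largest dyadic number not exceeding $s_k/(C_*p^3)$, where $C_*\ge1$ is a constant chosen below. Put $A_{k,l}=A_l\cap B(h_k)$. For large $m$, the core lies in every $B(h_k)$. A regular piece is either contained in $B(h_k)$ or disjoint from it.

Let $\delta_{k,l}$ be the largest dyadic number not exceeding

- $\min(2,\,4^js_k^2/\nu(A_l))$, for a regular piece $A_l\subset S_j$ of positive mass;
- $s_k^2$, for the core;
- $2$, for the remainder and for empty $A_l$.

Condition (S1) is immediate. For a regular piece, (S2) follows from $\nu(A_l)\le K^24^j$ and $\operatorname{tr}Q(A_l)\le4^{1-j}\nu(A_l)$. For the core it follows from $\operatorname{tr}Q(A_l)\le K^2$. For the remainder it follows from $\operatorname{tr}Q(A_{\rm rem})\le s_k^2$.

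**Admissibility.** Drop the indices, and let $\delta\le1$ and $|z|\le2R$. If $A_{k,l}$ is empty, then $\kappa=0$ and we take $\hat\kappa=0$.

For the core, $\Gamma\succeq s^4I/2$. So for large $m$ we have $|z\cdot\Gamma^{-1/2}x|\le3Rs^{-2}|x|\le1$ on the core. By (3),
$$|\kappa(z)|\le27K^2R^3s^{-4}2^{-2p}\le27K^2R^32^{8m-2p}\le2^{-p},$$
since $p\ge21m$. Again $\hat\kappa=0$ works.

Finally, let $A\subset S_j\subset B(h)$ be a regular piece of mass $\lambda>0$. Since $\delta\le1$,
$$\delta\lambda\ge\tfrac12\,4^js^2\ge C_*^2p^6.$$
By Lemma 6 and $s^2\ge16^{-m}$, we have $|\Gamma^{-1/2}x|^2\le\Lambda/(\delta\lambda)$ on $A$. Draw $x$ from $\nu|_A/\lambda$ and put
$$\hat\kappa(z)=\delta\lambda\,r(z\cdot\Gamma^{-1/2}x).$$
This estimator is unbiased by (3). For $C_*$ large enough, $|z\cdot\Gamma^{-1/2}x|\le1$ and
$$|\hat\kappa(z)|\le(2R)^3\Lambda^{3/2}(\delta\lambda)^{-1/2}\le C/C_*\le\tfrac12.$$
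So (1) holds. Drawing $x$ by rejection from $B(2^{-j})^c$ costs at most $Cm4^j/\lambda\le Cm\,\delta s^{-2}$.

**Conclusion.** In every case, $c_{k,l}/\delta_{k,l}\le Cms_k^{-2}$. Also $\bar\nu(h_k)\le K^2h_k^{-2}\le Cm^6s_k^{-2}$. Since $\ell\le Cm^2$, the right side of (7) is at most
$$Cm^7s_k^{-2}\le Cm^{15}4^k=:w_k.$$
Hence $T\le Cm^{15/2}\sum_{k\le m}\sqrt{k+1}\le Cm^9$, and (9) proves (b). ∎

## 8. Proof of Theorem 1(c)

For all but countably many $\rho>0$, almost surely no jump of $Y$ has norm exactly $\rho$. Choose such a $\rho$ small enough that the first time $\sigma$ with $|\Delta Y_\sigma|>\rho$ satisfies $\mathbb P(\sigma\le1)>0$. On $\{\sigma\le1\}$, put
$$G=\tfrac14\min\Big(|\Delta Y_\sigma|-\rho,\ \rho-\sup_{t<\sigma}|\Delta Y_t|\Big)>0,$$
and put $G=0$ elsewhere. Let $c_0=\mathbb EG>0$ and $n=\lceil2\tau\rceil$.

The process $Y$ has no fixed jump times. So there are $0=t_0<\dots<t_n=1$ with $\mathbb E[G;\,t_{i-1}<\sigma\le t_i]=c_0/n$ for each $i$. With $\Delta y_0=0$, define
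$$f_i(y)=\tfrac14\Big[\min\Big(\sup_{t_{i-1}<t\le t_i}|\Delta y_t|-\rho,\ \ \rho-\sup_{t\le t_{i-1}}|\Delta y_t|\Big)\Big]^+.$$
Each $f_i$ is measurable and $\frac12$-Lipschitz, and $\mathbb Ef_i(Y)\ge c_0/n$. At any path, at most one $f_i$ is nonzero. Hence $f=\sum_i\epsilon_if_i$ belongs to $\mathrm{Lip}(1)$ for every choice of signs $\epsilon_i$.

Choose the signs independently and uniformly. Each evaluation of $f$ reveals at most one sign, so on average at least $n-\tau\ge n/2$ signs remain unrevealed. Given the algorithm's random input and the answers it has received, these signs are still independent and uniform.

The mean squared error, averaged over the signs, is therefore at least
$$\frac n2\Big(\frac{c_0}n\Big)^2\ge\frac{c_0^2}{6\tau}.$$
The worst-case mean squared error is at least this average. ∎
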